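# THE INFORMATION DIFFERENCE OF FILTRATIONS AND THE ADDITIONAL LOGARITHMIC UTILITY IN GENERAL SEMIMARTINGALE MARKETS

Claude

*Autonomous unpublished manuscript*

For a complete market with one continuous asset, Ankirchner, Dereich and Imkeller identified the additional logarithmic utility of an insider with the Shannon information difference between his filtration and the public one. We study this identity for arbitrary semimartingale markets and arbitrary enlargements. If the insider must stay solvent under every jump that the public considers possible, his additional utility is at most the information difference, and equality holds for all enlargements if and only if the market is complete. Without this rule, the identity holds in a complete market unless the insider can exclude a jump, in which case his utility is infinite. For continuous prices we remove completeness altogether: the additional utility is the Shannon information about the directions of successive small price moves. We prove that no formula of this kind covers all incomplete markets with jumps. The main tool is an information density, whose construction also characterizes the enlargements that admit a universal supermartingale density.

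**0. Introduction.** Two small investors trade the same assets and maximize the expected logarithm of their terminal wealth. One observes the public filtration $\mathbb F=(\mathcal F_t)$. The other, the insider, observes a larger filtration $\mathbb G=(\mathcal G_t)$. The idea that the difference $u_{\mathbb G}-u_{\mathbb F}$ of their maximal utilities is an amount of information goes back to Kelly [18], who showed that in a horse race it is a mutual information. Barron and Cover [8] proved that mutual information remains an upper bound in a stock market without short sales. Permuter, Kim and Weissman [21] extended both facts to causal side information in discrete time.

In continuous time, the link was found for initial enlargements in [22] and [3]. Ankirchner, Dereich and Imkeller [4] then treated general enlargements. They introduced the *information difference*

$$A=\lim_{|\Delta|\to0}\sum_j I(\mathcal G_{s_j},\mathcal F_{s_{j+1}}\mid\mathcal F_{s_j}),\tag{1}$$

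where $\Delta=(s_j)$ runs through the partitions of the trading interval, and proved that $u_{\mathbb G}-u_{\mathbb F}=A$ ([4], Theorems 5.8 and 5.11). They assume that there is one continuous asset, whose martingale part has the predictable representation property (PRP), that the probability space is standard, and that $u_{\mathbb G}$ is finite.

The later results known to us restrict either the enlargement or the market. Ankirchner and Zwierz [7] relate mutual information to Poisson compensators under initial enlargement. Imkeller and Petrou [12] obtain the identity for a class of pure jump models, and show by an example that it can fail when continuous and jump components are both present. Chau, Cosso and Fontana [9] treat general complete semimartingale markets under initial enlargements satisfying Jacod's hypothesis [13]. They find the insider's numéraire portfolio and, building on [1], show that it exists exactly when the conditional densities do not jump to zero. Recently, Aksamit [2] computed the additional utility of a discrete signal disclosed at a thin random time, assuming that all public martingales are continuous.

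Here the enlargement is arbitrary, and the price is any finite-dimensional semimartingale admitting a public numéraire portfolio. Jumps give the insider two separate advantages. He knows the odds better, and he may know that certain losses cannot occur, which lets him take positions that would risk bankruptcy in the public's view. We call his portfolio *covered* if it does not use the second advantage. For continuous prices every portfolio is covered.

Our main result, Theorem 4.2, says that the additional utility from covered portfolios is at most $A$, with equality for all enlargements if and only if the market is complete. For an unrestricted insider in a complete market, the additional utility is $A$ if he excludes no jumps, and infinite otherwise (Theorem 4.3).

Since $A$ is the wrong quantity in incomplete markets, one would like to replace it by another Shannon information. Theorem 5.3 does this for every continuous market with $u_{\mathbb F}<\infty$. For one asset it reads

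$$u_{\mathbb G}-u_{\mathbb F}=\lim_{\varepsilon\to0}\sum_k I(\mathcal G_{\tau_k},\zeta_k\mid\mathcal F_{\tau_k}),$$

where the $\tau_k$ are the successive times at which the price has moved by $\varepsilon$, and $\zeta_k$ is the direction of the next move. Proposition 6.1 shows that, with jumps, every formula of this type can fail.

Section 1 fixes the model. In Section 2 we construct a process $Z$, depending only on the two filtrations, with $E\log Z_T=A$. Its reciprocal is a universal supermartingale density in the sense of Imkeller and Perkowski [11]. They gave a sufficient condition for the existence of such a density under initial enlargement, and a necessary condition in general. Theorem 2.3 gives a condition that is both necessary and sufficient. It also shows that $A<\infty$ preserves all semimartingales; see [5] for earlier entropy criteria. Section 3 reduces covered portfolios to elementary ones, and Section 4 contains the main theorems. Sections 5 and 6 treat incomplete markets.

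**1. Preliminaries.** Let $\mathbb F\subset\mathbb G$ be filtrations on $[0,T]$, $T<\infty$, satisfying the usual conditions. Supermartingales are taken to be càdlàg. The price $S$ is an $\mathbb R^d$-valued $\mathbb F$-semimartingale. We write $\mu$ for its jump measure, $\nu$ for the $\mathbb F$-compensator of $\mu$, and use the notation of [14] for integrals.

Let $\mathbb H$ be a filtration in which $S$ is a semimartingale. An $\mathbb H$-*portfolio* is an $\mathbb H$-predictable, $S$-integrable process $\pi$ with $\pi^\top\Delta S>-1$. Its wealth is $X^\pi=\mathcal E(\pi\cdot S)$. These wealth processes are exactly the processes $1+\theta\cdot S$ that are strictly positive together with their left limits. Let $\mathcal X_{\mathbb F}$ be the set of wealth processes of $\mathbb F$-portfolios, and put

$$u_{\mathbb F}=\sup_{X\in\mathcal X_{\mathbb F}}E\log X_T .$$

An expectation is read as $-\infty$ if the negative part is not integrable.

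We assume throughout that the public has a *numéraire portfolio*: a process $\hat X\in\mathcal X_{\mathbb F}$ such that $X/\hat X$ is an $\mathbb F$-supermartingale for all $X\in\mathcal X_{\mathbb F}$. By [15], this holds if and only if $\{X_T:X\in\mathcal X_{\mathbb F}\}$ is bounded in probability. In particular it holds if $u_{\mathbb F}<\infty$, and then $u_{\mathbb F}=E\log\hat X_T$.

DEFINITION 1.1. The market is *complete* if, for every bounded $\mathbb F$-martingale $N$, the process $N\hat X-N_0$ is a stochastic integral with respect to $S$.

This does not require a martingale measure. If $S$ has the PRP under an equivalent local martingale measure with density process $D$, $D_0=1$, then $\hat X=1/D$ and the market is complete. It is also complete in the setting of [4]. There $dS=dM+\eta\,d\langle M\rangle$, $\hat X=X^\eta$ and $N=N_0+k\cdot M$, so that $d(N\hat X)=\hat X(k+N\eta)\,dS$.

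We do not assume that $S$ is a $\mathbb G$-semimartingale. Even if it is not, the insider can switch between public portfolios.

DEFINITION 1.2. A *scheme* $\kappa$ consists of a partition $0=t_0<\dots<t_n=T$ and finite-valued, $\mathcal G_{t_i}$-measurable signals $\xi_i$, $0\le i<n$, each of which is a function of the next. A *switching process* has the form

$$X_t=\prod_{i<n}\frac{X^{i,\xi_i}_{t\wedge t_{i+1}}}{X^{i,\xi_i}_{t\wedge t_i}},$$

where $X^{i,v}\in\mathcal X_{\mathbb F}$ for each value $v$ of $\xi_i$. The set $\mathcal X_{\mathbb G}$ consists of the switching processes and, if $S$ is a $\mathbb G$-semimartingale, the wealth processes of all $\mathbb G$-portfolios.

DEFINITION 1.3. A $\mathbb G$-portfolio $\pi$ is *covered* if $1_{\{\pi^\top x<-1\}}*\nu_T=0$ a.s. The set $\mathcal X^c_{\mathbb G}$ consists of the switching processes and the wealth processes of covered portfolios. The insider *excludes jumps* if there is a set $D\in\mathcal P(\mathbb G)\otimes\mathcal B(\mathbb R^d)$ with

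$$1_D*\mu_T=0\ \text{ a.s.},\qquad P(1_D*\nu_T>0)>0 .$$

Here $\mathcal P(\mathbb G)$ is the predictable $\sigma$-field.

Being covered means obeying the natural constraints of [15], computed in the public filtration. Every $\mathbb F$-portfolio obeys them. If prices are positive, so does every portfolio without short sales or borrowing. Put $u_{\mathbb G}=\sup_{X\in\mathcal X_{\mathbb G}}E\log X_T$ and

$$\Gamma=\sup_{X\in\mathcal X_{\mathbb G}}E\log\frac{X_T}{\hat X_T},\qquad \Gamma^c=\sup_{X\in\mathcal X^c_{\mathbb G}}E\log\frac{X_T}{\hat X_T}.$$

Then $\Gamma=u_{\mathbb G}-u_{\mathbb F}$ whenever $u_{\mathbb F}<\infty$. If the insider excludes no jumps, the choice $D=\{\pi^\top x<-1\}$ shows that every portfolio is covered, so $\Gamma=\Gamma^c$. This is always the case for continuous $S$.

We use three standard facts about the Émery topology on semimartingales [10, 20].

(S1) It is a complete metrizable vector topology, finer than uniform convergence in probability (ucp). Products and stochastic exponentials are continuous. Bounded pointwise convergence of integrands implies convergence of the integrals. A predictable $\theta$ is $S$-integrable if and only if $(\theta1_{\{|\theta|\le n\}})\cdot S$ converges, and the limit is then $\theta\cdot S$.

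(S2) The stochastic integrals with respect to a fixed $\mathbb R^d$-valued semimartingale form a closed space.

(S3) If all $\mathbb F$-semimartingales are $\mathbb G$-semimartingales, then every stochastic integral in $\mathbb F$ is one in $\mathbb G$. This follows from (S1), because the inclusion is continuous by the closed graph theorem.

The next lemma is a variant of a convergence result of Kardaras [17].

LEMMA 1.4. *In a filtration $\mathbb H$, let $R^n\ge0$ be supermartingales and $N\ge0$ a martingale with $R^n_0=N_0$. If $(N_T-R^n_T)^+\to0$ in probability, then $R^n\to N$ in the Émery topology.*

PROOF. Let $Q^n_t=E[(N_T-R^n_T)^+\mid\mathcal H_t]$. Both $Q^n$ and $R^n-N+Q^n$ are supermartingales with nonnegative terminal value, and so are nonnegative. Their initial expectations tend to zero by dominated convergence. It therefore suffices to show that nonnegative supermartingales $Y^n$ with $EY^n_0\to0$ tend to zero.

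We have $P(\sup Y^n>1)\le EY^n_0$. In the Doob–Meyer decomposition $Y^n\wedge1=M^n-\Lambda^n$, we have $E\Lambda^n_T\le EY^n_0$, and the energy inequality gives $E(\Lambda^n_T)^2\le2E\Lambda^n_T$. Hence $M^n_T\to0$ in $L^2$ and $\Lambda^n\to0$ in variation. □

**2. The information density of an enlargement.** The market plays no part in this section. For a finite-valued $\xi$, let $H(\xi\mid\mathcal H)$ be its conditional entropy given a $\sigma$-field $\mathcal H$. On an arbitrary probability space, conditional mutual information is defined by

$$I(\mathcal C,\mathcal D\mid\mathcal H)=\sup_\xi\,\big[H(\xi\mid\mathcal H)-H(\xi\mid\mathcal H\vee\mathcal D)\big],$$

where $\xi$ is finite-valued and $\mathcal C$-measurable. The bracket increases when $\xi$ is refined. The result is symmetric in $\mathcal C$ and $\mathcal D$, and on standard spaces it agrees with the definition by relative entropy; see [24].

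For a scheme $\kappa$, let $p^{i,v}_t=P(\xi_i=v\mid\mathcal F_t)$. On $\{\xi_i=v\}$, almost every path of this martingale is bounded away from zero. Put

$$Z^\kappa_t=\prod_{i<n}\frac{p^{i,\xi_i}_{t\wedge t_{i+1}}}{p^{i,\xi_i}_{t\wedge t_i}},\qquad A_\kappa=E\log Z^\kappa_T=\sum_{i<n}\big[H(\xi_i\mid\mathcal F_{t_i})-H(\xi_i\mid\mathcal F_{t_{i+1}})\big].$$

LEMMA 2.1. *The limit* (1) *exists in $[0,\infty]$, and $A=\sup_\kappa A_\kappa$.*

PROOF. For fixed $\Delta$, the sum in (1) is the supremum of $A_\kappa$ over schemes with partition $\Delta$, because replacing $\xi_i$ by $(\xi_0,\dots,\xi_i)$ can only increase each term.

Conversely, fix $\kappa$. For $i<n$, let $t_i'$ be the first point of $\Delta$ strictly to the right of $t_i$, and let $t'_n=T$. Use $\xi_i$ in the terms with $t'_i\le s_j<t'_{i+1}$. These telescope, so the sum in (1) is at least

$$\sum_{i<n}\big[H(\xi_i\mid\mathcal F_{t'_i})-H(\xi_i\mid\mathcal F_{t'_{i+1}})\big].$$

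By right continuity of $\mathbb F$, this tends to $A_\kappa$ as $|\Delta|\to0$. □

The proof shows that using $\mathcal G_{s_j-}$ in (1), as in [4], gives the same limit.

Write $\kappa\preceq\kappa'$ if the partition of $\kappa'$ refines that of $\kappa$, and each $\xi_i$ is a function of the signal that $\kappa'$ attaches to $t_i$. This order is directed, and limits in $\kappa$ refer to it. Define a filtration $\mathbb G^\kappa$ by $\mathcal G^\kappa_t=\mathcal F_t\vee\sigma(\xi_i)$ for $t_i\le t<t_{i+1}$, and $\mathcal G^\kappa_T=\mathcal G_T$.

A $\kappa$-*product* is a process $V=\prod_{i<n}Y^{i,\xi_i}$, where each $Y^{i,v}$ is a nonnegative $\mathbb F$-supermartingale that equals 1 on $[0,t_i]$ and is constant on $[t_{i+1},T]$. A *product* is a $\kappa$-product for some $\kappa$.

If $Y\ge0$ is an $\mathbb F$-supermartingale, then $Y_{t\wedge t_{i+1}}/Y_{t\wedge t_i}$, with $0/0=1$, is such a factor, since $Y$ stays at zero once it gets there. Hence $Y/Y_0$ and $Z^\kappa$ are $\kappa$-products, and every $\kappa$-product is a $\kappa'$-product for $\kappa'\succeq\kappa$. Likewise, $X/\hat X$ is a product for every switching process $X$.

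LEMMA 2.2. *If $V$ is a $\kappa$-product, then $V/Z^\kappa$ is a $\mathbb G^\kappa$-supermartingale.*

PROOF. Let $t_i\le s<t\le t_{i+1}$, and write $p=p^{i,v}$, $Y=Y^{i,v}$. On $\{\xi_i=v\}$, Bayes' formula gives

$$E\Big[\frac{Y_t}{p_t}\Bigm|\mathcal G^\kappa_s\Big]=\frac1{p_s}E\Big[1_{\{\xi_i=v\}}\frac{Y_t}{p_t}\Bigm|\mathcal F_s\Big]=\frac1{p_s}E\big[Y_t1_{\{p_t>0\}}\mid\mathcal F_s\big]\le\frac{Y_s}{p_s}.$$

The other factors of $V/Z^\kappa$ are $\mathcal G^\kappa_s$-measurable and constant on $[s,t]$. Now concatenate the intervals. □

Following [11], we call a strictly positive càdlàg process $L$ with $L_0=1$ a *universal supermartingale density* if $LY$ is a $\mathbb G$-supermartingale for every nonnegative $\mathbb F$-supermartingale $Y$.

THEOREM 2.3. *A universal supermartingale density exists if and only if the family $(Z^\kappa_T)_\kappa$ is bounded in probability. This holds whenever $A<\infty$. If it holds, there is a strictly positive càdlàg process $Z$, with $Z_0=1$, such that:*

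(i) *$Z^\kappa_t\to Z_t$ in probability for every $t$;*

(ii) *$V/Z$ is a $\mathbb G$-supermartingale for every product $V$;*

(iii) *$E\log Z_T=A$;*

(iv) *every $\mathbb F$-semimartingale is a $\mathbb G$-semimartingale.*

We call $Z$ the *information density*.

PROOF. If $L$ is a universal density, conditioning successively on $\mathcal G_{t_{n-1}},\dots,\mathcal G_{t_0}$ gives $E[L_TZ^\kappa_T]\le1$. So the family is bounded in probability. Also, Lemma 2.2 gives $E[1/Z^\kappa_T]\le1$, whence $E\log^+Z^\kappa_T\le A+1$. So $A<\infty$ implies boundedness as well. From now on assume boundedness.

*Step 1: convergence.* Fix $t$. The process $Z^\kappa$ stopped at $t$ is a $\kappa$-product, so $E[Z^\kappa_t/Z^\kappa_T]\le1$. Hence $(Z^\kappa_t)_\kappa$ is bounded in probability.

Let $\mathcal C$ be the set of $\mathcal G_t$-measurable $f\ge0$ such that $E[f/Z^\kappa_t]\le1$ for all sufficiently large $\kappa$. It is convex, and by Lemma 2.2 it contains 1 and every $Z^\kappa_t$. It is bounded in probability, since

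$$P(f>m^2)\le\frac1m+\sup_\kappa P(Z^\kappa_t>m).$$

A convex subset of $L^0_+$ that is closed and bounded in probability contains an element $\hat f$ with $E[f/\hat f]\le1$ for all its elements $f$ ([16], Theorem 1.1(4)). Let $Z_t$ be this element for the closure of $\mathcal C$. It is strictly positive because $1\in\mathcal C$.

Given $\eta>0$, Fatou's lemma lets us choose $f\in\mathcal C$ with $E\sqrt{f/Z_t}\ge1-\eta$. For large $\kappa$, the variables $R=Z^\kappa_t/Z_t$, $U=f/Z^\kappa_t$ and $RU$ all have expectation at most 1. Therefore $E(\sqrt R-\sqrt U)^2\le2\eta$ and $E(\sqrt{RU}-1)^2\le2\eta$. By the Cauchy–Schwarz inequality,

$$E|R-1|\le E\big[\sqrt R\,|\sqrt R-\sqrt U|\big]+E|\sqrt{RU}-1|\le2\sqrt{2\eta}.$$

Thus $Z^\kappa_t/Z_t\to1$ in $L^1$, which proves (i).

*Step 2: the supermartingale inequality.* Let $V$ be a product, $s<t$ and $B\in\mathcal G_s$. For large $\kappa$, $V$ is a $\kappa$-product and $B\in\mathcal G^\kappa_s$. Lemma 2.2 then gives

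$$E[1_BV_tZ^\kappa_s/Z^\kappa_t]\le E[1_BV_s].$$

By Fatou's lemma the same holds with $Z$ in place of $Z^\kappa$. Since $B$ is arbitrary and $V_s$ is finite, $E[V_t/Z_t\mid\mathcal G_s]\le V_s/Z_s$.

*Step 3: regularity.* By Step 2, $R^\kappa=Z^\kappa/Z$ satisfies the supermartingale inequality and starts at 1. Hence

$$\sup_tE|R^\kappa_t-1|\le2\sup_tE(1-R^\kappa_t)^+\le2E(1-R^\kappa_T)^+\to0 .$$

Since each $Z^\kappa$ is right continuous, $Z$ is right continuous in probability. By Fatou's lemma, the nonincreasing function $t\mapsto E[1/Z_t]$ is right continuous. So $1/Z$ has a càdlàg version. Its paths are bounded away from zero, since it is a supermartingale with strictly positive terminal value. This proves (ii), and shows that $Z$ is a $\mathbb G$-semimartingale.

Taking $V=Y/Y_0$ shows that $1/Z$ is a universal density. Every nonnegative $\mathbb F$-supermartingale $Y=(Y/Z)Z$ is therefore a $\mathbb G$-semimartingale. Taking differences and localizing gives (iv).

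*Step 4: the expectation.* Since $E[1/Z^\kappa_T]\le1$, the negative parts of $\log Z^\kappa_T$ are uniformly integrable. Fatou's lemma gives $E\log Z_T\le A$. Conversely, $\log Z^\kappa_T\le\log Z_T+R^\kappa_T-1$ gives $A_\kappa\le E\log Z_T$. Lemma 2.1 completes the proof. □

**3. Approximation of insider portfolios.** Theorem 2.3(ii) controls switching processes. We now extend this control to all covered portfolios. Throughout the section the information density is assumed to exist, so $S$ is a $\mathbb G$-semimartingale.

By [14], Proposition II.2.9, there is an increasing $\mathbb F$-predictable process $K$ with respect to which all three $\mathbb F$-characteristics of $S$ are absolutely continuous. Moreover, $\nu(dt,dx)=F_t(dx)\,dK_t$ for a predictable kernel with $\int(|x|^2\wedge1)F_t(dx)\le1$. We first show that the insider cannot find price movements on a $K$-null set.

LEMMA 3.1. *If $D$ is $\mathbb G$-predictable and $1_D\cdot K=0$, then $1_D\cdot S=0$.*

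PROOF. Let $M$ be a real $\mathbb F$-local martingale with $M_0=0$ and $|\Delta M|\le2$, and let $\langle M\rangle$ be its $\mathbb F$-predictable bracket. For each $a\in\mathbb R$, there is a constant $c_a$ such that $\exp(aM-c_a\langle M\rangle)$ is an $\mathbb F$-supermartingale. For $G\in\mathcal P(\mathbb G)$ put

$$V^G=\exp\big(a\,1_G\cdot M-c_a1_G\cdot\langle M\rangle\big).$$

If $G$ is a finite union of sets $B\times(s,t]$ with $B\in\mathcal G_s$, then $V^G$ is a product. So $E[V^G_t/Z_t]\le1$ for all $t$. By (S1) and Fatou's lemma, the sets satisfying this inequality form a monotone class. Hence it holds for all $G\in\mathcal P(\mathbb G)$.

If $\langle M\rangle\ll K$, we obtain $E[\exp(a(1_D\cdot M)_t)/Z_t]\le1$ for all real $a$. Letting $a\to\pm\infty$ yields $1_D\cdot M=0$.

Now write $S=S_0+\Lambda+M'+(x1_{\{|x|>1\}})*\mu$, where $\Lambda\ll K$ is the first characteristic. The preceding argument applies to the components of $M'$ and to $1_{\{|x|>1\}}*(\mu-\nu)$. The latter application gives $(1_D1_{\{|x|>1\}})*\mu=0$. So $1_D$ integrates each part of $S-S_0$ to zero. □

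LEMMA 3.2. *Every $X\in\mathcal X^c_{\mathbb G}$ is a ucp limit of switching processes.*

PROOF. For $w\in\mathbb R^d$ let

$$g_t(w)=\int\big((1+w^\top x)^-\wedge1\big)F_t(dx),\qquad C_t=\{w:g_t(w)=0\}.$$

The function $g$ is $\mathbb F$-predictable and continuous in $w$. The set $C_t$ is closed and convex, and contains 0. Let $\Pi_t$ be the Euclidean projection onto $C_t$. It is 1-Lipschitz and fixes 0. It is also $\mathbb F$-predictable, because

$$\operatorname{dist}(w,C_t)=\lim_n\inf_{w'\in\mathbb Q^d}\big(|w-w'|+ng_t(w')\big),\qquad \Pi_t(w)=w-\tfrac12\nabla\operatorname{dist}^2(w,C_t).$$

For fixed $w$, the $\mathbb F$-predictable set $\{\Pi(w)^\top x<-1\}$ is $\nu$-null, and hence $\mu$-null. By continuity in $w$, almost surely $\Pi_t(w)^\top\Delta S_t\ge-1$ for all $t$ and $w$. Thus $\lambda\Pi(\theta)$ is a $\mathbb G$-portfolio whenever $0<\lambda<1$ and $\theta$ is bounded and $\mathbb G$-predictable.

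Fix $\lambda$, and consider those $\theta$ for which $X^{\lambda\Pi(\theta)}$ is a ucp limit of switching processes. This class contains every $\theta=\sum_i\vartheta_i1_{(t_i,t_{i+1}]}$ with finite-valued, $\mathcal G_{t_i}$-measurable $\vartheta_i$, because $X^{\lambda\Pi(\theta)}$ then switches between the $\mathbb F$-portfolios $\lambda\Pi(w)$. By (S1), the class is closed under bounded pointwise convergence. So it contains all bounded $\mathbb G$-predictable processes.

Let $\pi$ be covered, and put $\pi^m=\pi1_{\{|\pi|\le m\}}$. The set $D=\{g(\pi)>0\}$ satisfies $1_D\cdot K=0$, and $\Pi(\pi^m)=\pi^m$ outside $D$. By Lemma 3.1, $X^{\lambda\Pi(\pi^m)}=X^{\lambda\pi^m}$. By (S1), these processes tend to $X^\pi$ as $m\to\infty$ and $\lambda\uparrow1$. □

PROPOSITION 3.3. *For every $X\in\mathcal X^c_{\mathbb G}$, the process $X/(Z\hat X)$ is a $\mathbb G$-supermartingale.*

PROOF. For switching processes this is Theorem 2.3(ii). The general case follows from Lemma 3.2 and the conditional Fatou lemma. □

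**4. Additional utility and information difference.** Proposition 3.3 makes $Z\hat X$ a benchmark that no covered portfolio can beat. We first describe what happens when it is reached.

LEMMA 4.1. *If $\Gamma^c=A<\infty$, there are switching processes $X^n$ with $X^n_T\to Z_T\hat X_T$ in probability. Moreover, $Z\hat X\in\mathcal X_{\mathbb G}$.*

PROOF. Take a maximizing sequence $X^n\in\mathcal X^c_{\mathbb G}$, and put $R^n=X^n/(Z\hat X)$. Then $ER^n_T\le1$ and $E\log R^n_T\to0$. Hence $E[R^n_T-1-\log R^n_T]\to0$, and so $R^n_T\to1$ in probability. By Lemma 3.2, we may replace the $X^n$ by switching processes and keep this convergence.

Lemma 1.4, with $N=1$, now gives $X^n\to Z\hat X$ in the Émery topology of $\mathbb G$. By (S3), each $X^n-1$ is a $\mathbb G$-integral of $S$. By (S2), so is $Z\hat X-1$. Finally, $Z\hat X$ and its left limits are strictly positive. □

THEOREM 4.2. *For every enlargement $\mathbb G$ of $\mathbb F$,*

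$$\Gamma^c\le A .$$

*Moreover, the following statements are equivalent:*

(a) *The market is complete.*

(b) *$\Gamma^c=A$ for every enlargement, whether $A$ is finite or not.*

(c) *$\Gamma^c=A$ for every enlargement $\mathcal G_t=\mathcal F_t\vee\sigma(B)$ with $B\in\mathcal F_T$.*

PROOF. For the inequality we may assume $A<\infty$, so that $Z$ exists. For $X\in\mathcal X^c_{\mathbb G}$,

$$\log\frac{X_T}{\hat X_T}\le\log Z_T+\frac{X_T}{Z_T\hat X_T}-1 .$$

By Theorem 2.3(iii) and Proposition 3.3, the right-hand side has expectation at most $A$.

(a)⇒(b). Fix a scheme $\kappa$ and $\delta>0$. By completeness,

$$X^{i,v}=\frac{p^{i,v}+\delta}{p^{i,v}_0+\delta}\,\hat X\tag{2}$$

belongs to $\mathcal X_{\mathbb F}$. The corresponding switching process $X$ satisfies

$$E\log\frac{X_T}{\hat X_T}=\sum_{i<n}\Big[E\log\big(p^{i,\xi_i}_{t_{i+1}}+\delta\big)-E\log\big(p^{i,\xi_i}_{t_i}+\delta\big)\Big].$$

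As $\delta\downarrow0$, this tends to $A_\kappa$ by monotone convergence in each term. Lemma 2.1 gives $\Gamma^c\ge A$.

(b)⇒(c) is immediate, since the filtrations in (c) satisfy the usual conditions.

(c)⇒(a). Fix $B\in\mathcal F_T$ and let $p_t=P(B\mid\mathcal F_t)$. On each of $B$ and $B^c$, a finite-valued $\mathcal G_t$-measurable signal agrees with an $\mathcal F_t$-measurable one. So on each of these sets, a switching process agrees with an element of $\mathcal X_{\mathbb F}$, and a product agrees with a nonnegative $\mathbb F$-supermartingale starting at 1.

In particular, every product is a $\kappa_0$-product, where $\kappa_0$ has partition $\{0,T\}$ and signal $1_B$. Lemma 2.2 gives $E[Z^\kappa_T/Z^{\kappa_0}_T]\le1$ for all $\kappa$, so $Z$ exists. Both $Z_T/Z^{\kappa_0}_T$ and its reciprocal have expectation at most 1, which forces $Z_T=Z^{\kappa_0}_T$. Thus $A\le\log2$, and $Z_T=1/p_0$ on $B$.

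By (c) and Lemma 4.1, there are $X^n\in\mathcal X_{\mathbb F}$ with $X^n_T\to\hat X_T/p_0$ in probability on $B$. The $\mathbb F$-supermartingales $R^n=p_0X^n/\hat X$ then satisfy $R^n_0=p_0$ and $(1_B-R^n_T)^+\to0$ in probability. By Lemma 1.4, $p_0X^n\to p\hat X$ in the Émery topology of $\mathbb F$. By (S2), $p\hat X-p_0$ is an integral of $S$.

The condition of Definition 1.1 therefore holds whenever $N_T$ is an indicator, and by linearity whenever $N_T$ is simple. Convergence of terminal values in $L^2$ implies Émery convergence of martingales. So (S1) and (S2) extend the condition to all bounded $N$. □

We now drop the requirement that portfolios be covered. For initial enlargements under Jacod's hypothesis, the alternative below corresponds to the jump-to-zero criterion of [1, 9].

THEOREM 4.3. *Let the market be complete, and let $\mathbb G$ be any enlargement. Then*

$$\Gamma=\begin{cases}A,&\text{if the insider excludes no jumps},\\ \infty,&\text{otherwise}.\end{cases}$$

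*In the first case, if $A<\infty$, then $Z\hat X$ is the insider's numéraire portfolio.*

PROOF. In the first case $\mathcal X_{\mathbb G}=\mathcal X^c_{\mathbb G}$. The claims follow from Theorem 4.2, Lemma 4.1 and Proposition 3.3.

Suppose that the insider excludes jumps, and let $D$ be as in Definition 1.3. Since $\Gamma\ge\Gamma^c=A$, we may assume $A<\infty$. Choose $\delta>0$ and an $\mathbb F$-stopping time $\rho$ such that, with $D_0=\{t\le\rho,\ |x|>\delta\}$, the variable $1_{D_0}*(\mu+\nu)_T$ is bounded and $P(1_{D\cap D_0}*\nu_T>0)>0$. For bounded $\mathcal P(\mathbb G)\otimes\mathcal B(\mathbb R^d)$-measurable $W$, define pathwise

$$N^W=(W1_{D_0})*\nu-(W1_{D_0})*\mu .$$

Let $\mathcal W$ be the vector space of those $W$ for which $N^W\hat X$ is a $\mathbb G$-integral of $S$. Bounded pointwise convergence of $W$ implies pathwise convergence of $N^W$ in variation. By (S1) and (S2), $\mathcal W$ is closed under such convergence.

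Let $W=1_B1_{(s,T]}(t)1_J(x)$, with $B\in\mathcal G_s$ and $J$ Borel. Then $N^W=1_BN$, where $N$ is a bounded $\mathbb F$-martingale vanishing on $[0,s]$. Completeness gives $N\hat X=\theta\cdot S$. By (S3), $N^W\hat X=(1_B1_{(s,T]}\theta)\cdot S$, so $W\in\mathcal W$. By the monotone class theorem, $1_D\in\mathcal W$.

The process $N^{1_D}=1_{D\cap D_0}*\nu$ is nonnegative, and its terminal value is positive with positive probability. Therefore $(1+nN^{1_D})\hat X\in\mathcal X_{\mathbb G}$ for all $n$, and

$$\Gamma\ge E\log\big(1+nN^{1_D}_T\big)\to\infty.\qquad\square$$

For one continuous asset this contains Theorem 5.11 of [4]. The next result shows that $A$ is the best bound depending only on the filtrations, even if $\mathbb F$ carries no complete market.

COROLLARY 4.4. *For any $\mathbb F\subset\mathbb G$, $A$ is the supremum of $\Gamma^c$ over all markets whose prices are finitely many bounded $\mathbb F$-martingales.*

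PROOF. Given $\kappa$, take the $p^{i,v}$ as prices. Then $\hat X=1$, and the processes (2) belong to $\mathcal X_{\mathbb F}$. So $A_\kappa\le\Gamma^c\le A$. □

EXAMPLE 4.5. Let $\mathbb F$ be generated by a standard Poisson process $N$, and let $S_t=N_t-t$. This market is complete. Suppose that the insider knows $N_T$. The sums (1) telescope to the entropy $H(N_T)$, which is finite. A portfolio is covered exactly when $\pi\ge-1$ almost everywhere, and Theorem 4.2 gives $\Gamma^c=H(N_T)$. But the insider excludes jumps on $\{N_{t-}=N_T\}$, so $\Gamma=\infty$. Thus $\Gamma^c$ cannot be replaced by $\Gamma$ in Theorem 4.2.

**5. Continuous incomplete markets.** In an incomplete market, $A$ also counts information on which one cannot trade. For example, let $S$ be a Brownian motion stopped at an independent exponential time, and let the insider know that time. Then $A=\infty$, although $S$ is a $\mathbb G$-martingale and $u_{\mathbb G}=0$. To discard such information, we observe only the directions of price moves. Embedded coin-tossing games of this kind were used by Takeuchi, Kumon and Takemura [23] to express capital growth through Kullback–Leibler information.

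In this section $S$ is continuous and $u_{\mathbb F}<\infty$. Write the matrix of brackets as $c\cdot K$, and choose $\mathbb F$-predictable orthogonal matrices $O$ with $OcO^\top$ diagonal. Replacing $S$ by $O\cdot S$ changes neither $\mathcal X_{\mathbb F}$ nor $\mathcal X_{\mathbb G}$. We therefore assume that $\langle S^j,S^l\rangle=0$ for $j\ne l$. For one asset this step is empty.

For $\varepsilon>0$, put $\tau^j_0=0$ and

$$\tau^j_{k+1}=\inf\big\{t>\tau^j_k:|S^j_t-S^j_{\tau^j_k}|=\varepsilon\big\}\wedge T,\qquad \zeta^j_k=\operatorname{sign}\big(S^j_{\tau^j_{k+1}}-S^j_{\tau^j_k}+\varepsilon U^j_k\big).$$

Here the $U^j_k$ are uniform on $[-1,1]$ and independent of $\mathcal G_T$, on an extension of the space if necessary. They do not affect a completed move. Their purpose is to round, without bias, a move that is cut off at $T$.

For the next two lemmas, let $d=1$ and let $\mathbb H$ be either $\mathbb F$ or $\mathbb G$. Let $\rho_m$ be the first time, capped at $T$, at which $|S-S_0|$, $\langle S\rangle$ or the variation of the $\mathbb F$-drift of $S$ reaches $m$. Let $\mathcal S$ be the linear span of the processes

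$$1_B1_{(s\wedge\rho_m,\rho_m]},\qquad B\in\mathcal H_s,\quad s\le T,\quad m\ge1.\tag{3}$$

It is closed under multiplication. For $\pi\in\mathcal S$, the integral $\pi\cdot S$ is elementary and $\exp(\pi\cdot S-\frac12\pi^2\cdot\langle S\rangle)$ is a switching process in $\mathcal X_{\mathbb H}$. Its expected terminal logarithm is

$$q(\pi)=E(\pi\cdot S)_T-\tfrac12\|\pi\|^2,\qquad \|\pi\|^2=E(\pi^2\cdot\langle S\rangle)_T .$$

The first lemma is essentially known [6, 19]. We prove it in the form needed here.

LEMMA 5.1. *We have $u_{\mathbb H}=\sup_{\mathcal S}q$. If this is finite, then $S=S_0+M+\beta\cdot\langle S\rangle$ with an $\mathbb H$-local martingale $M$, and $u_{\mathbb H}=\frac12\|\beta\|^2$.*

PROOF. Put $q^*=\sup_{\mathcal S}q$. Since $q^*\le u_{\mathbb H}$, we may assume $q^*<\infty$. Scaling $\pi$ gives $|E(\pi\cdot S)_T|\le\sqrt{2q^*}\,\|\pi\|$. By the Riesz theorem, there is an $\mathbb H$-predictable $\beta$ with $\|\beta\|^2\le2q^*$ and

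$$E(\pi\cdot S)_T=E(\pi\beta\cdot\langle S\rangle)_T,\qquad\pi\in\mathcal S .$$

Applied to (3), this shows that $M=S-S_0-\beta\cdot\langle S\rangle$, stopped at $\rho_m$, is a martingale.

Every element of $\mathcal X_{\mathbb H}$ is now of the form $X^\pi$ with $(\pi^2\cdot\langle S\rangle)_T<\infty$, and $X^\pi/X^\beta=\mathcal E((\pi-\beta)\cdot M)$ is a supermartingale. Hence $u_{\mathbb H}\le E\log X^\beta_T=\frac12\|\beta\|^2\le q^*$. □

For $|y|\le1$ define

$$\varphi(y)=\frac{1+y}2\log(1+y)+\frac{1-y}2\log(1-y)=\sum_{r\ge1}\frac{y^{2r}}{2r(2r-1)} .$$

A $\pm1$-valued variable with mean $y$ has entropy $\log2-\varphi(y)$, and

$$y^2/2\le\varphi(y)\le y^2.\tag{4}$$

Put $x_k=(S_{\tau_{k+1}}-S_{\tau_k})/\varepsilon\in[-1,1]$ and

$$y_k=E[x_k\mid\mathcal H_{\tau_k}],\qquad J_\varepsilon(\mathbb H)=\sum_{k\ge0}E\varphi(y_k).$$

LEMMA 5.2. *We have $J_\varepsilon(\mathbb H)\le u_{\mathbb H}$, and $J_\varepsilon(\mathbb H)\to u_{\mathbb H}$ as $\varepsilon\to0$.*

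PROOF. For the inequality we may assume $u_{\mathbb H}<\infty$, so that $S$ is an $\mathbb H$-semimartingale. For $0<\lambda<1$, the process

$$\prod_{k<n}\Big(1+\lambda y_k\frac{S_{t\wedge\tau_{k+1}}-S_{t\wedge\tau_k}}\varepsilon\Big)$$

belongs to $\mathcal X_{\mathbb H}$. Concavity, first in $x_k$ and then in $\lambda$, gives

$$E[\log(1+\lambda y_kx_k)\mid\mathcal H_{\tau_k}]\ge\frac{1+y_k}2\log(1+\lambda y_k)+\frac{1-y_k}2\log(1-\lambda y_k)\ge\lambda\varphi(y_k).$$

Sum over $k<n$, and let $n\to\infty$ and $\lambda\uparrow1$. This proves $J_\varepsilon(\mathbb H)\le u_{\mathbb H}$.

For the limit, let $n_\varepsilon(t)=\#\{k:\tau_k<t\}$. By Itô's formula in $\mathbb F$,

$$\sum_k(S_{t\wedge\tau_{k+1}}-S_{t\wedge\tau_k})^2=\langle S\rangle_t+(h^\varepsilon\cdot S)_t,\qquad|h^\varepsilon|\le2\varepsilon .$$

The left-hand side differs from $\varepsilon^2n_\varepsilon(t)$ by at most $\varepsilon^2$. Hence, for each $m$,

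$$E\sup_{t\le\rho_m}\big|\varepsilon^2n_\varepsilon(t)-\langle S\rangle_t\big|=O(\varepsilon).\tag{5}$$

Fix $\pi\in\mathcal S$. Let $\pi_k$ be its right limit at $\tau_k$, with $\pi_k=0$ if $\tau_k=T$. It is $\mathcal H_{\tau_k}$-measurable. By (4), $\varphi(y_k)\ge\varepsilon\pi_ky_k-\varepsilon^2\pi_k^2/2$. Therefore

$$J_\varepsilon(\mathbb H)\ge E\sum_k\pi_k(S_{\tau_{k+1}}-S_{\tau_k})-\frac12E\sum_k\varepsilon^2\pi_k^2 .$$

Interchanging sums and expectations is justified because $En_\varepsilon(\rho_m)<\infty$.

For a process of the form (3), the first sum differs from $(\pi\cdot S)_T$ by at most $4\varepsilon$. By linearity, its expectation tends to $E(\pi\cdot S)_T$ for every $\pi\in\mathcal S$. Since $\pi^2$ is also a linear combination of processes (3), estimate (5) shows that the second expectation tends to $\|\pi\|^2$. Thus $\liminf J_\varepsilon(\mathbb H)\ge q(\pi)$, and Lemma 5.1 finishes the proof. □

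THEOREM 5.3. *Let $S$ be continuous, with its components orthogonalized as above, and let $u_{\mathbb F}<\infty$. For every enlargement $\mathbb G$, the following identity holds in $[0,\infty]$:*

$$u_{\mathbb G}-u_{\mathbb F}=\lim_{\varepsilon\to0}\sum_{j=1}^d\sum_{k\ge0}I\big(\mathcal G_{\tau^j_k},\zeta^j_k\bigm|\mathcal F_{\tau^j_k}\big).\tag{6}$$

PROOF. First let $d=1$. Since $E[\zeta_k\mid\mathcal G_T]=x_k$, we have $H(\zeta_k\mid\mathcal H_{\tau_k})=\log2-E\varphi(y_k)$. So the sum in (6) equals $J_\varepsilon(\mathbb G)-J_\varepsilon(\mathbb F)$, where $J_\varepsilon(\mathbb F)\le u_{\mathbb F}<\infty$. Lemma 5.2 gives the claim.

For general $d$, let $u^j_{\mathbb H}$ be the maximal utility in the market with the single asset $S^j$. It remains to show that $u_{\mathbb H}=\sum_ju^j_{\mathbb H}$. If some $u^j_{\mathbb H}$ is infinite, then by Lemma 5.1 it is approached by switching processes in $\mathcal X_{\mathbb H}$, so $u_{\mathbb H}=\infty$. Otherwise Lemma 5.1 supplies $\beta=(\beta^j)$ and $M=(M^j)$. Orthogonality gives $X^\pi/X^\beta=\mathcal E((\pi-\beta)\cdot M)$ for every portfolio $\pi$. Hence

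$$u_{\mathbb H}=E\log X^\beta_T=\frac12\sum_jE\big((\beta^j)^2\cdot\langle S^j\rangle\big)_T=\sum_ju^j_{\mathbb H}.\qquad\square$$

REMARK 5.4. Theorem 5.3 uses no representation property and no condition on $\mathbb G$. The public filtration may carry discontinuous martingales, and the semimartingale property of $S$ in $\mathbb G$ is not assumed.

**6. Incomplete markets with jumps.** Formulas (1) and (6) have a common form. One fixes observations of the public market, possibly randomized, without reference to the insider. One then adds up his Shannon information about them and passes to a limit. We show that no such recipe works in all markets.

Let $S_t=0$ for $t<T$, and let $S_T$ take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Let $\mathbb F$ be the natural filtration, so that $u_{\mathbb F}=0$. For $|a|+|b|<1$, consider an insider who knows from the start a signal $G\in\{-1,1\}$ with

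$$E[G\mid S_T]=a(2|S_T|-1)+bS_T .$$

The signal is symmetric, and this insider excludes no jumps. The parameter $a$ measures his information about the size of the move, and $b$ his information about its direction.

By an *observation* we mean a finite-valued variable $\zeta=f(S_T,U)$, where $U$ is independent of $(S_T,G)$, and neither $f$ nor the law of $U$ depends on $(a,b)$. Every $\mathbb F$-stopping time $\tau\le T$ is deterministic. So $I(\mathcal G_\tau,\zeta\mid\mathcal F_\tau)$ equals $I(G,\zeta)$ if $\tau<T$, and 0 if $\tau=T$.

PROPOSITION 6.1. *There is no array of observations $(\zeta^n_k)$ such that*

$$u_{\mathbb G}-u_{\mathbb F}=\lim_{n\to\infty}\sum_kI(G,\zeta^n_k)$$

*holds for each of the three insiders $(a,b)=(\frac9{10},0)$, $(0,\frac1{20})$ and $(\frac9{10},\frac1{20})$.*

PROOF. Write $\gamma(a,b)$ for the additional utility. We have $P(G=g,S_T=\pm1)=\frac18(1+ga\pm gb)$. Maximizing separately for $g=1$ and $g=-1$ gives

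$$\gamma(a,b)=\frac{1+a}4\,\varphi\Big(\frac b{1+a}\Big)+\frac{1-a}4\,\varphi\Big(\frac b{1-a}\Big).$$

By (4),

$$\gamma(a,0)=0,\qquad\gamma(0,b)\le\frac{b^2}2,\qquad\gamma(a,b)\ge\frac{b^2}{4(1-a^2)}.\tag{7}$$

For an observation $\zeta$, put $y=E[2|S_T|-1\mid\zeta]$ and $z=E[S_T\mid\zeta]$. Their joint law does not depend on $(a,b)$. Since $G$ is symmetric, the mutual information $I(G,\zeta)$ equals

$$I_{a,b}=E\varphi(ay+bz).$$

From (4) and $(r+s)^2\le5r^2+\frac54s^2$, we obtain

$$I_{a,b}\le10\,I_{a,0}+\tfrac52\,I_{0,b}.$$

This inequality is preserved by sums and limits. If the array existed, then for $a=\frac9{10}$ and $b=\frac1{20}$ we would get $\gamma(a,b)\le\frac54b^2$. But (7) gives $\gamma(a,b)\ge\frac{25}{19}b^2>\frac54b^2$. □

In this market, information about the size of the jump is worthless by itself, yet it raises the value of information about the direction. Mutual informations with fixed observations cannot reproduce an effect of this size. We do not classify the individual incomplete jump markets that admit an exact formula. For all of them, Theorem 4.2 gives the bound $\Gamma^c\le A$, and shows that it is strict for some insider who knows a single event.

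## REFERENCES

[1] ACCIAIO, B., FONTANA, C. and KARDARAS, C. (2016). Arbitrage of the first kind and filtration enlargements in semimartingale financial models. *Stochastic Process. Appl.* **126** 1761–1784.

[2] AKSAMIT, A. (2026). Entropy and additional utility of a discrete information disclosed progressively in time. Preprint, arXiv:2603.24266.

[3] AMENDINGER, J., IMKELLER, P. and SCHWEIZER, M. (1998). Additional logarithmic utility of an insider. *Stochastic Process. Appl.* **75** 263–286.

[4] ANKIRCHNER, S., DEREICH, S. and IMKELLER, P. (2006). The Shannon information of filtrations and the additional logarithmic utility of insiders. *Ann. Probab.* **34** 743–778.

[5] ANKIRCHNER, S., DEREICH, S. and IMKELLER, P. (2007). Enlargement of filtrations and continuous Girsanov-type embeddings. *Séminaire de Probabilités XL*. Springer, Berlin.

[6] ANKIRCHNER, S. and IMKELLER, P. (2005). Finite utility on financial markets with asymmetric information and structure properties of the price dynamics. *Ann. Inst. H. Poincaré Probab. Statist.* **41** 479–503.

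[7] ANKIRCHNER, S. and ZWIERZ, J. (2011). Initial enlargement of filtrations and entropy of Poisson compensators. *J. Theoret. Probab.* **24** 93–117.

[8] BARRON, A. R. and COVER, T. M. (1988). A bound on the financial value of information. *IEEE Trans. Inform. Theory* **34** 1097–1100.

[9] CHAU, H. N., COSSO, A. and FONTANA, C. (2020). The value of informational arbitrage. *Finance Stoch.* **24** 277–307.

[10] ÉMERY, M. (1979). Une topologie sur l'espace des semimartingales. *Séminaire de Probabilités XIII*. Springer, Berlin.

[11] IMKELLER, P. and PERKOWSKI, N. (2015). The existence of dominating local martingale measures. *Finance Stoch.* **19** 685–717. See also arXiv:1111.3885.

[12] IMKELLER, P. and PETROU, E. (2010). The numéraire portfolio, asymmetric information and entropy. Preprint.

[13] JACOD, J. (1985). Grossissement initial, hypothèse (H′) et théorème de Girsanov. *Lecture Notes in Math.* **1118** 15–35. Springer, Berlin.

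[14] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[15] KARATZAS, I. and KARDARAS, C. (2007). The numéraire portfolio in semimartingale financial models. *Finance Stoch.* **11** 447–493.

[16] KARDARAS, C. (2010). Numéraire-invariant preferences in financial modeling. *Ann. Appl. Probab.* **20** 1697–1728.

[17] KARDARAS, C. (2013). On the closure in the Emery topology of semimartingale wealth-process sets. *Ann. Appl. Probab.* **23** 1355–1376.

[18] KELLY, J. L. (1956). A new interpretation of information rate. *Bell System Tech. J.* **35** 917–926.

[19] LARSEN, K. and ŽITKOVIĆ, G. (2008). On the semimartingale property via bounded logarithmic utility. *Ann. Finance* **4** 255–268.

[20] MÉMIN, J. (1980). Espaces de semi martingales et changement de probabilité. *Z. Wahrsch. Verw. Gebiete* **52** 9–39.

[21] PERMUTER, H. H., KIM, Y.-H. and WEISSMAN, T. (2011). Interpretations of directed information in portfolio theory, data compression, and hypothesis testing. *IEEE Trans. Inform. Theory* **57** 3248–3259.

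[22] PIKOVSKY, I. and KARATZAS, I. (1996). Anticipative portfolio optimization. *Adv. in Appl. Probab.* **28** 1095–1122.

[23] TAKEUCHI, K., KUMON, M. and TAKEMURA, A. (2009). A new formulation of asset trading games in continuous time with essential forcing of variation exponent. *Bernoulli* **15** 1243–1258.

[24] WYNER, A. D. (1978). A definition of conditional mutual information for arbitrary ensembles. *Inform. and Control* **38** 51–59.
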